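\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{{\large\bf IRRATIONAL AND VANISHING NOVIKOV--SHUBIN INVARIANTS\\ OF ASPHERICAL SPACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords}. Novikov--Shubin invariants, spectral density functions, aspherical manifolds, solvmanifolds, right-angled Artin groups.

\noindent{\bf AMS Subject Classification}. 58J50, 20F65 and 46L10.

\noindent{\bf Abstract}. Lott and L\"uck conjectured that Novikov--Shubin invariants are positive and rational. The known counterexamples are not aspherical. We show that both assertions fail for groups with a finite classifying space, and that rationality fails for closed aspherical manifolds of every dimension at least five. First we compute the second Novikov--Shubin invariant of the mapping torus of any semisimple hyperbolic toral automorphism. It equals one for Sol, and it is transcendental for an explicit torus bundle of dimension five. Then we show that the spectral density near zero of any integral matrix over a group with a finite classifying space occurs in the classifying space of another such group. This yields a finite aspherical $4$-complex whose fourth Novikov--Shubin invariant is zero.

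\vspace{.2in}

\noindent{\Large\bf Introduction}

\medskip

Let $X$ be a closed Riemannian manifold or a finite cell complex, with fundamental group $\Gamma$. On the universal cover, consider the differential joining the $L^2$ forms, or the $\ell^2$ chains, of degrees $p-1$ and $p$. Let $F_p(X;\lambda)$ be the von Neumann dimension of the spectral subspace on which the modulus of this operator lies in $(0,\lambda]$. The Novikov--Shubin invariants of $X$ are
\[
\alpha_p(X)=\liminf_{\lambda\to0^+}\frac{\log F_p(X;\lambda)}{\log\lambda}\in[0,\infty].
\]
With this normalisation an $n$-torus has $\alpha_p=n$ for $1\le p\le n$. The analytic and cellular definitions agree and depend only on the homotopy type of $X$ \cite{E,GS}. For aspherical $X$ they are therefore invariants of $\Gamma$.

Lott and L\"uck \cite{LL} conjectured that these numbers, when finite, are positive and rational (see also \cite[Chapter 2]{Lu}). This is true when $\Gamma$ is virtually abelian \cite{L1} or virtually free \cite{Sa}, and positivity is known for classifying spaces of many groups \cite{LRS}. Grabowski \cite{Gr} disproved both assertions by means of group ring elements over groups of lamplighter type. Kotowski and Vir\'ag \cite{KV} then found elements with vanishing invariant over lattices in Sol. To pass from such an element to a space, one attaches cells to a wedge of spheres of dimension at least two. The spaces so obtained are not aspherical, and their invariants are not those of their fundamental groups. To our knowledge, both assertions have remained open for classifying spaces of groups, and in particular for closed aspherical manifolds. Even for closed Sol $3$-manifolds, \cite{LL} gives only the bound $\alpha_2\ge1$.

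Our use of the variational principle resembles that in section 2 of Carey, Coulhon, Mathai and Phillips \cite{CCMP}. They compare two spectral density functions by carrying subspaces of small energy from one complex to the other with the de Rham and Whitney maps, and then applying the variational principle. We use a similar comparison twice. The first time, the combinatorial side is a single line, the analogue of the de Rham map is one period, and that of the Whitney map is one test form. The second time, it is an arbitrary simplicial complex, which we recover inside the chain complex of a group.

The results are arranged as follows. Section 1 recalls the variational principle. Section 2 studies the exterior derivative at a fixed frequency on a solvable Lie group. In section 3 we deduce a formula for $\alpha_2$ of the mapping torus of any semisimple hyperbolic matrix in $GL_r(\Z)$ (Theorem 3.1). Section 4 evaluates this formula. It gives $\alpha_2=1$ for Sol. For the mapping torus $M^5$ of
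\[
\begin{pmatrix}3&2\\1&1\end{pmatrix}\oplus\begin{pmatrix}2&1\\1&1\end{pmatrix}
\qquad\mbox{it gives}\qquad
\alpha_2(M)=3-\frac{\log\frac{3+\sqrt5}{2}}{\log(2+\sqrt3)},
\]
a transcendental number, and there are similar examples in all higher dimensions (Theorem 4.2). Thus {\em the conjecture is false for closed aspherical manifolds}. In section 5 we realise the spectral density of a group ring matrix in a classifying space (Theorem 5.1). We conclude that {\em positivity fails for a group with a finite $4$-dimensional classifying space} (Corollary 5.4). The appendix supplies the group ring element needed for this.

Two questions are not settled here. We do not know whether a {\em closed} aspherical manifold can have a vanishing invariant, or whether one of dimension at most four can have an irrational invariant.

\section{Preliminaries}

This section fixes notation and records the standard facts that we use, for which see \cite{GS} and \cite[Chapter 2]{Lu}.

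Let $T$ be a closed, densely defined, equivariant operator between Hilbert $\Gamma$-modules. Write $F_T(\lambda)$ for the $\Gamma$-dimension of the spectral subspace of $|T|$ belonging to $(0,\lambda]$. The kernel is not counted. The variational principle states that
\begin{equation}\label{var}
F_T(\lambda)=\sup\{\dim_\Gamma V:\ V\subset(\ker T)^\perp,\ \ \|Tx\|\le\lambda\|x\|\mbox{ for }x\in V\},
\end{equation}
where $V$ runs over closed invariant subspaces in the domain of $T$. For the trivial group this is the usual min-max principle.

We write $F\simeq F'$ if there is a $C$ such that $F(\lambda/C)\le F'(\lambda)\le F(C\lambda)$ for all small $\lambda$. Equivalent functions have the same Novikov--Shubin invariant. Chain homotopy equivalent finite free $\Z\Gamma$-complexes have equivalent spectral density functions in each degree. In particular, those of a finite classifying space may be computed from any finite free resolution of $\Z$.

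\begin{lemma}
If $T$ is bounded and $U,W$ are bounded equivariant isomorphisms, then $F_{UTW}\simeq F_T$.
\end{lemma}

\pf Let $V$ be admissible in (\ref{var}) for $UTW$, and let $P$ be the projection onto $(\ker T)^\perp$. For $x\in V$,
\[
\|PWx\|={\rm dist}(Wx,\ker T)\ge\|x\|/\|W^{-1}\|,\qquad \|TPWx\|\le\|U^{-1}\|\lambda\|x\|.
\]
So $PW(V)$ is closed, has the same dimension as $V$, and is admissible for $T$ at the level $\|U^{-1}\|\|W^{-1}\|\lambda$. The opposite inequality follows by symmetry.\qed

Now let $A\in GL_r(\Z)$ be diagonalisable over $\C$, with no eigenvalue of modulus one. Let $\mu_1,\dots,\mu_r$ be the logarithms of the moduli of its eigenvalues. They are nonzero and their sum is zero. In suitable linear coordinates on $\R^r$, the matrix $A$ is the product of ${\rm diag}(e^{\mu_j})$ and an orthogonal matrix commuting with it. Give $\R^r\times\R$ the metric
\begin{equation}\label{metric}
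dt^2+\sum_j e^{2\mu_jt}dx_j^2 ,
\end{equation}
whose volume element is $dx\,dt$. The lattice translations in $x$ and the map $(x,t)\mapsto(Ax,t-1)$ are isometries. The quotient by the group they generate is the mapping torus $M_A$, a closed aspherical manifold of dimension $r+1$.

{\em In sections 2 and 3, the letters $c$ and $C$ denote positive constants which depend only on $A$ and may change from line to line.}

\section{The Spectrum at a Fixed Frequency}

In this section we show that, at each frequency, the exterior derivative on $1$-forms has at most one small nonzero singular value, and we locate it. Fourier analysis along $\R^r$ is the classical tool for these spaces. For the unreduced cohomology of Sol see \cite{L2,GT}.

The Fourier transform in $x$ decomposes $d$, with its maximal domain, into a direct integral of operators $d_\xi$, $\xi\in\R^r$. We discard the null set where some $\xi_j$ vanishes, and put
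\[
k_j(t)=|\xi_j|e^{-\mu_jt},\qquad |k|^2=\sum_jk_j^2 .
\]
A $1$-form of frequency $\xi$ can be written as
\[
\omega=e^{i\xi\cdot x}\Big(g(t)\,dt+i\sum_ju_j(t)\,\xi_j\,dx_j\Big).
\]
Differentiating, one finds that its norms in the fibre are
\[
\|\omega\|^2=\int_\R\Big(|g|^2+\sum_jk_j^2|u_j|^2\Big)dt,\qquad \|d_\xi\omega\|^2=\int_\R{\cal E}\,dt,
\]
where
\[
{\cal E}=\sum_jk_j^2|u_j'-g|^2+\sum_{j<l}k_j^2k_l^2|u_j-u_l|^2 .
\]
The domain of $d_\xi$ consists of the forms with $u_j\in H^1_{\rm loc}$ for which both integrals are finite. For $h\in H^1_{\rm loc}(\R)$, let $\omega_h$ be the form with $g=h'$ and all $u_j=h$. It lies in $\ker d_\xi$ whenever its norm is finite.

The function $k_+=\max_{\mu_j>0}k_j$ decreases from $\infty$ to $0$, while $k_-=\max_{\mu_j<0}k_j$ increases from $0$ to $\infty$. Define $s=s(\xi)$, $L=L(\xi)$ and $\varepsilon=\varepsilon(\xi)$ by
\[
k_+(s)=1,\qquad k_-(s+L)=1,\qquad \varepsilon=\max\{k_-(s),\,k_+(s+L)\}.
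\]
Let $E_\xi(\lambda)$ be the spectral projection of $|d_\xi|$ on $1$-forms for the interval $(0,\lambda]$, and let $N_\xi(\lambda)$ be its rank. The main result of the section is the following.

\begin{proposition}
There are constants $\lambda_0,C_0>0$ such that, for $\lambda\le\lambda_0$:

(1) $N_\xi(\lambda)\le1$;

(2) $N_\xi(\lambda)=0$ unless $\varepsilon\le C_0\lambda$;

(3) $N_\xi(\lambda)=1$ if $L\ge1$ and $C_0L\varepsilon\le\lambda$.
\end{proposition}

Three lemmas are needed. After a translation in $t$ we may assume that $s=0$. Note that each $k_j$ changes by a bounded factor on an interval of bounded length. Given $\omega$ in the domain of $d_\xi$, set
\[
w_j=k_j^2/|k|^2,\qquad h_0=\sum_jw_ju_j .
\]

\begin{lemma}
Almost everywhere,
\[
\sum_jk_j^2|u_j-h_0|^2\le|k|^{-2}{\cal E},\qquad |k|^2|h_0'-g|^2\le C(1+|k|^{-2}){\cal E}.
\]
Moreover, at $t=0$ and at $t=L$ one has $k_j|u_j-h_0|\le C\|d_\xi\omega\|$ for all $j$.
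\end{lemma}

\pf The first inequality follows from Lagrange's identity
\[
|k|^2\sum_jk_j^2|u_j-h_0|^2=\sum_{j<l}k_j^2k_l^2|u_j-u_l|^2 .
\]
Since $\sum w_j=1$, we have
\[
h_0'-g=\sum_jw_j(u_j'-g)+\sum_jw_j'(u_j-h_0),\qquad |w_j'|\le Cw_j .
\]
The second inequality now follows from the first and the Cauchy--Schwarz inequality.

On $[-1,0]$ and on $[L,L+1]$ we have $|k|\ge1$. There the two inequalities bound the $L^2$ norms of $k_j(u_j-h_0)$ and $k_j(u_j-h_0)'$ by $C\|d_\xi\omega\|$. The Sobolev inequality on a unit interval gives the last assertion.\qed

Suppose that $L\ge1$. Then $\varepsilon\le1$, and
\begin{equation}\label{eps}
\varepsilon=\max_j\,\min_{[0,L]}k_j .
\end{equation}
The role of the de Rham map is played by the period
\[
\Pi(\omega)=\int_0^Lg\,dt-h_0(L)+h_0(0).
\]

\begin{lemma}
If $L\ge1$, then

(a) $|\Pi(\omega)|\le C\varepsilon^{-1}\|d_\xi\omega\|$, and in particular $\Pi$ vanishes on $\ker d_\xi$;

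(b) $|\Pi(\omega)|\le C\sqrt L\,\|\omega\|+C\|d_\xi\omega\|$;

(c) ${\rm dist}(\omega,\ker d_\xi)\le C\|d_\xi\omega\|+C|\Pi(\omega)|$.
\end{lemma}

\pf (a) For every $j$,
\[
\Pi(\omega)=(u_j-h_0)(L)-(u_j-h_0)(0)-\int_0^L(u_j'-g)\,dt .
\]
Choose $j$ attaining the maximum in (\ref{eps}). As $k_j$ is a nonconstant exponential, $\int_0^Lk_j^{-2}dt\le C\varepsilon^{-2}$. Now use the Cauchy--Schwarz inequality for the integral, and Lemma 2.2 for the boundary terms.

(b) The integral of $g$ is at most $\sqrt L\,\|\omega\|$ in modulus. On $[-1,0]$ and $[L,L+1]$ we have $|h_0|^2\le\sum k_j^2|u_j|^2$ and $|h_0'|^2\le2|g|^2+C{\cal E}$. Hence $|h_0(0)|$ and $|h_0(L)|$ are at most $C\|\omega\|+C\|d_\xi\omega\|$.

(c) Write $\Pi=\Pi(\omega)$ and define
\[
h(t)=\begin{cases}
h_0(t),&t\le0,\\
h_0(0)+\int_0^tg,&0\le t\le L,\\
h_0(t)+\Pi\cdot\max\{L+1-t,0\},&t\ge L.
\end{cases}
\]
By the definition of $\Pi$ this function is continuous, so it lies in $H^1_{\rm loc}$. We estimate $\omega-\omega_h$.

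Outside $[0,L]$ we have $|k|\ge1$, and on $[L,L+1]$ we also have $|k|\le C$. By Lemma 2.2, the part of $\omega-\omega_h$ outside $[0,L]$ has norm at most $C\|d_\xi\omega\|+C|\Pi|$.

On $[0,L]$ its $dt$ component is zero, and the remaining components $y_j=k_j(u_j-h)$ satisfy
\[
y_j'+\mu_jy_j=k_j(u_j'-g).
\]
The right side has $L^2$ norm at most $\|d_\xi\omega\|$. If $\mu_j>0$, solve forwards from $0$, where $|y_j(0)|\le C\|d_\xi\omega\|$ by Lemma 2.2. If $\mu_j<0$, solve backwards from $L$, where $|y_j(L)|\le C\|d_\xi\omega\|+|\Pi|$ because $k_j(L)\le1$. In either case the fundamental solution decays exponentially in the direction of integration. Young's inequality gives
\[
\|y_j\|_{L^2[0,L]}\le C\|d_\xi\omega\|+C|\Pi| ,
\]
with $C$ independent of $L$. Thus $\omega-\omega_h$ obeys the bound in (c). In particular $\omega_h$ has finite norm, and so belongs to $\ker d_\xi$.\qed

The next lemma provides the corresponding Whitney form.

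\begin{lemma}
If $L\ge1$, there is a form $\omega_*$ with
\[
\Pi(\omega_*)\ge1-2r\varepsilon^2,\qquad \|d_\xi\omega_*\|\le C\sqrt L\,\varepsilon .
\]
\end{lemma}

\pf Let $\psi$ be $0$ for $t\le0$, $t/L$ on $[0,L]$, and $1$ for $t\ge L$. Let $\chi$ be $1$ on $[0,L]$, $0$ outside $[-1,L+1]$, and linear in between. Take
\[
g=\psi',\qquad u_j=\chi\psi\ \ (\mu_j>0),\qquad u_j=\chi(\psi-1)\ \ (\mu_j<0).
\]
The function $u_j'-g$ is bounded by $1$. It is supported in $[L,L+1]$ if $\mu_j>0$ and in $[-1,0]$ if $\mu_j<0$, and on these intervals $k_j\le\varepsilon$.

If $\mu_j$ and $\mu_l$ have the same sign, then $u_j=u_l$. Otherwise $|u_j-u_l|=\chi$, and $k_jk_l$ is an exponential function which is at most $\varepsilon$ at both $0$ and $L$. It is therefore at most $C\varepsilon$ on $[-1,L+1]$. This proves the bound on $d_\xi\omega_*$.

Finally $\int_0^Lg=1$, while $-h_0(0)=\sum_{\mu_j<0}w_j(0)$ and $h_0(L)=\sum_{\mu_j>0}w_j(L)$ both lie in $[0,r\varepsilon^2]$.\qed

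\noindent{\bf Proof of Proposition 2.1}. If $L<1$, then $|k|\ge c$ on all of $\R$. Lemma 2.2 gives $\|\omega-\omega_{h_0}\|\le C\|d_\xi\omega\|$, so $N_\xi(\lambda)=0$ for small $\lambda$.

Let $L\ge1$ and $\omega\perp\ker d_\xi$. If $\Pi(\omega)=0$, Lemma 2.3(c) gives $\|\omega\|\le C\|d_\xi\omega\|$. Every two-dimensional subspace contains a nonzero form with $\Pi(\omega)=0$, which proves (1). In general, parts (a) and (c) give $\|\omega\|\le C\varepsilon^{-1}\|d_\xi\omega\|$, which proves (2).

For (3), let $\omega$ be the projection of $\omega_*$ onto $(\ker d_\xi)^\perp$. It has the same differential and the same period as $\omega_*$. When $L\varepsilon$ is small, Lemmas 2.3(b) and 2.4 give $\|\omega\|\ge c/\sqrt L$. Hence $\|d_\xi\omega\|\le CL\varepsilon\|\omega\|$, and the variational principle applies.\qed

\section{The Main Theorem for Solvmanifolds}

We now integrate the result of section 2 over all frequencies. Put
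\[
S=\sum_{\mu_j>0}\mu_j,\qquad \mu^+=\max_j\mu_j,\qquad \mu^-=\max_j(-\mu_j),\qquad \mu_*=\min\{\mu^+,\mu^-\},
\]
and let
\[
\varphi(y)=Sy+\sum_{j=1}^r\max\{1-|\mu_j|y,\,0\},\qquad \alpha=\min_{y\ge1/\mu_*}\varphi(y).
\]

\begin{theorem}
Let $A\in GL_r(\Z)$ be diagonalisable over $\C$, with no eigenvalue of modulus one. Then $\alpha_2(M_A)=\alpha$. More precisely, for the metric (\ref{metric}) and all small $\lambda$,
\[
c\,\Big(\frac{\lambda}{|\log\lambda|}\Big)^{\alpha}\le F_2(M_A;\lambda)\le C\lambda^\alpha|\log\lambda| .
\]
\end{theorem}

The proof combines a trace formula with two volume estimates. Let $\Omega=\{\xi:0\le s(\xi)<1\}$, and write $|\cdot|$ for Lebesgue measure.

\begin{lemma}
There is a constant $c_A>0$ such that $F_2(M_A;\lambda)=c_A\int_\Omega N_\xi(\lambda)\,d\xi$.
\end{lemma}

\pf Let $Q$ be a fundamental domain for the lattice in $\R^r$. Then $Q\times[0,1)$ is a fundamental domain for the deck group. So $F_2(M_A;\lambda)$ is the squared Hilbert--Schmidt norm of the spectral projection composed with the indicator function of this set. By Plancherel's theorem it equals
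\[
c_A\int_{\R^r}\|E_\xi(\lambda)1_{[0,1)}\|_{HS}^2\,d\xi,\qquad c_A=(2\pi)^{-r}|Q| .
\]
For $n\in\Z$ put $\xi^{[n]}=(\xi_je^{-\mu_jn})_j$. This action of $\Z$ preserves Lebesgue measure, since $\sum\mu_j=0$. It has $\Omega$ as a fundamental domain, since $s(\xi^{[n]})=s(\xi)-n$. In the orthonormal coframe $dt,\ e^{\mu_jt}dx_j$, translation by $n$ in $t$ conjugates $d_\xi$ into $d_{\xi^{[n]}}$. The integral is therefore
\[
\int_\Omega\sum_{n\in\Z}\|E_\xi(\lambda)1_{[n,n+1)}\|_{HS}^2\,d\xi=\int_\Omega N_\xi(\lambda)\,d\xi .
\]
\qed

In the next two lemmas $\delta$ is small and $R=|\log\delta|$. For $\ell\ge0$ set
\[
b_j(\ell)=\min\{1,\delta e^{\mu_j\ell}\}\ \ (\mu_j>0),\qquad b_j(\ell)=\min\{\delta,e^{\mu_j\ell}\}\ \ (\mu_j<0).
\]
Taking logarithms, one checks that
\begin{equation}\label{box}
\prod_jb_j(\ell)=e^{-R\varphi(\ell/R)} .
\end{equation}

\begin{lemma}
$|\{\xi\in\Omega:\varepsilon(\xi)\le\delta\}|\le CR\,\delta^\alpha$.
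\end{lemma}

\pf Let $\xi$ belong to this set. Then $L>0$, for otherwise $\varepsilon\ge1$. Also
\[
\delta\ge k_+(s+L)\ge e^{-\mu^+L},\qquad \delta\ge k_-(s)\ge e^{-\mu^-L},
\]
so that $L\ge R/\mu_*$.

Let $n$ be the integer part of $L$. If $\mu_j>0$, then $k_j(s)\le1$ and $k_j(s+L)\le\delta$. If $\mu_j<0$, then $k_j(s)\le\delta$ and $k_j(s+L)\le1$. As $0\le s<1$, both cases give $|\xi_j|\le Cb_j(n)$. By (\ref{box}), the measure in question is at most
\[
C\sum_{n\ge R/\mu_*-1}e^{-R\varphi(n/R)} .
\]
Since $\varphi$ is Lipschitz, every exponent here satisfies $R\varphi(n/R)\ge\alpha R-C$. It also satisfies $R\varphi(n/R)\ge Sn$. Use the first bound for $n\le\alpha R/S$ and the second for larger $n$.\qed

\begin{lemma}
There is a subset of $\Omega$, of measure at least $c\,\delta^\alpha$, on which $1\le L\le CR$ and $\varepsilon\le C\delta$.
\end{lemma}

\pf Choose $y\ge1/\mu_*$ with $\varphi(y)=\alpha$, and put $\ell=yR$. Choose indices $p,q$ with $\mu_p=\mu^+$ and $\mu_q=-\mu^-$. Since $e^{-\mu^\pm\ell}\le\delta$, we have $b_p(\ell)=1$ and $b_q(\ell)=e^{-\mu^-\ell}$. Consider the set defined by
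\[
1\le|\xi_p|<e^{\mu^+},\qquad b_q(\ell)\le|\xi_q|\le2b_q(\ell),\qquad 0<|\xi_j|\le b_j(\ell)\ \ (j\ne p,q).
\]
By (\ref{box}), its measure is a constant multiple of $\delta^\alpha$. On this set $s=(\log|\xi_p|)/\mu^+\in[0,1)$. Also $1\le k_-(\ell)\le2$, so $|s+L-\ell|\le C$, which gives the bounds on $L$. Finally
\[
k_-(s)\le Ck_-(0)\le C\delta,\qquad k_+(s+L)\le Ck_+(\ell)\le C\delta .
\]
\qed

\noindent{\bf Proof of Theorem 3.1}. For the upper bound, combine Lemma 3.2, parts (1) and (2) of Proposition 2.1, and Lemma 3.3 with $\delta=C_0\lambda$. For the lower bound, apply Lemma 3.4 with $\delta=c\lambda/|\log\lambda|$ and $c$ small. On the resulting set $C_0L\varepsilon\le\lambda$, so $N_\xi(\lambda)=1$ there.\qed

\section{Calculations}

Here we evaluate the formula of Theorem 3.1, beginning in dimension three.

\begin{corollary}
Every closed $3$-manifold with Sol geometry has $\alpha_2=1$.
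\end{corollary}

\pf Such a manifold is finitely covered by some $M_A$ with $r=2$, and finite coverings do not change the invariants. The exponents are $\pm a$, and $\varphi(y)=ay$ for $y\ge1/a$.\qed

For $r=3$ the answer is again independent of $A$. Up to a common sign the exponents are $a+b,-a,-b$ with $a\ge b>0$. Then $\mu_*=a$, the function $\varphi$ increases for $y\ge1/a$, and $\alpha_2=\varphi(1/a)=2$. From $r=4$ onwards the eigenvalues matter.

\begin{theorem}
For every $n\ge5$ there is a closed aspherical $n$-manifold whose invariant $\alpha_2$ is transcendental. The transcendental values so obtained are dense in the interval $(n-3,n-2)$.
\end{theorem}

\pf Let $r=n-1$ and $A=A_1\oplus A_2$, where $A_1\in SL_2(\Z)$ has exponents $\pm a$, and $A_2\in GL_{r-2}(\Z)$ is diagonalisable with no eigenvalue of modulus one. For $A_2$ one can take a sum of hyperbolic $2\times2$ blocks together with, if $r$ is odd, the companion matrix of $z^3-z-1$. Let $b$ be the sum of the positive exponents of $A_2$, and suppose that $a>b$.

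Then $\mu_*=a$ and $S=a+b$. The absolute values of the exponents of $A_2$ are smaller than $a$ and add up to $2b$. For $y>1/a$ the slope of $\varphi$ is thus at least $S-2b>0$. Hence
\begin{equation}\label{value}
\alpha_2(M_A)=\varphi(1/a)=\frac{a+b}{a}+(r-2)-\frac{2b}{a}=n-2-\frac ba .
\end{equation}
Both $a$ and $b$ are logarithms of algebraic numbers. By the Gelfond--Schneider theorem, $b/a$ is either rational or transcendental.

The two blocks displayed in the introduction have largest eigenvalues $2+\sqrt3$ and $(3+\sqrt5)/2$. Positive powers of these numbers are irrational and lie in different quadratic fields, so their logarithms have irrational ratio. Consequently $b/a$ is irrational when $A_1$ is any power of a suitable one of these two blocks. Replacing $A_1$ and $A_2$ by powers multiplies $b/a$ by an arbitrary positive rational number. We may therefore arrange that $a>b$, and we obtain a dense set of ratios in $(0,1)$.\qed

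The example in the introduction is the case $n=5$ of (\ref{value}).

\medskip

\noindent{\bf Remark}. These groups have exponential growth, so $\alpha_1=\infty$ \cite[Chapter 2]{Lu}. The $L^2$ theta function on $1$-forms therefore decays like $t^{-\alpha_2/2+o(1)}$. In the notation of \cite{CCMP}, $\beta_1=\overline\beta_1=\alpha_2/2$ is transcendental for every metric on these manifolds.

\section{Spectral Density Functions of Groups}

In this section we transfer the spectral density of a complex which need not be aspherical to the classifying space of a larger group.

The group is a graph-wreath product in the sense of Kropholler and Martino \cite{KM}. Davis and Leary \cite{DL} found that the $L^2$-homology of a right-angled Artin group records the ordinary homology of its defining complex, and Davis and Okun \cite{DO} extended this to graph products. Avramidi, Okun and Schreve \cite{AOS} used the same phenomenon to produce aspherical counterexamples concerning homology growth. What we add is an equivariant version, with bounded comparison maps, which sees the spectrum near zero.

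\begin{theorem}
Let $\Gamma$ have a finite classifying complex $B\Gamma$ of dimension $n$. Let $T$ be the operator defined by a finite matrix over $\Z\Gamma$, and let $p\ge\max\{3,n+1\}$. Then there is a group $G$ with a finite classifying complex $BG$ of dimension $p+1$ such that
\[
F_{p+1}(BG;\cdot)\simeq F_T .
\]
\end{theorem}

We first describe $G$. Take the wedge of $B\Gamma$ with finitely many spheres $S^{p-1}$, and attach $p$-cells to these spheres according to the given matrix. The resulting complex $Y$ has fundamental group $\Gamma$, and $F_p(Y;\cdot)=F_T$. Choose a finite $p$-dimensional simplicial complex homotopy equivalent to $Y$, and let $K$ be the barycentric subdivision of its universal cover. Then $K$ is a locally finite flag complex. The group $\Gamma$ acts freely on its simplices, with finitely many orbits, and preserves an ordering of the vertices of each simplex. The $\ell^2$ boundary operator of $K$ satisfies
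\begin{equation}\label{KT}
F_{\partial_p^K}\simeq F_T .
\end{equation}

Let $N$ be the right-angled Artin group with two generators $a_{v,1},a_{v,2}$ for each vertex $v$ of $K$, in which $a_{v,i}$ and $a_{w,j}$ commute whenever $v$ and $w$ span an edge. The two generators at a single vertex generate a free group. The action of $\Gamma$ on the vertices gives an action on $N$, and we put
\[
G=N\rtimes\Gamma .
\]
Let $Z$ be the universal cover of the Salvetti complex of $N$. It is contractible because $K$ is flag \cite{CD}. Its $q$-cells are indexed by an element of $N$, a simplex $\sigma$ of $K$ with $q$ vertices, and a function $\sigma\to\{1,2\}$. The empty simplex gives the vertices of $Z$. The group $G$ acts on $Z$ with finitely many orbits of cells. It is transitive on vertices, with stabiliser $\Gamma$, and acts freely on the cells of positive dimension.

The theorem follows from two lemmas.

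\begin{lemma}
The group $G$ has a finite classifying complex of dimension $p+1$, and $F_{p+1}(BG;\cdot)\simeq F_{\partial^Z_{p+1}}$.
\end{lemma}

\pf The Borel construction \cite[Section 6.1]{Ge} gives a classifying complex made of the cells of $B\Gamma$ and one cell for each orbit of cells of $Z$ of positive dimension. This proves the first assertion.

The chain complex $C_*$ of $Z$ is a resolution of $\Z$ with $C_0=\Z[G/\Gamma]$, and $C_q$ is finitely generated and free for $q\ge1$. Induction from $\Gamma$ gives a finite free resolution $P_*\to C_0$ of length $n$. Lift $C_1\to C_0$ to a chain map $C_{*+1}\to P_*$. Its mapping cone has terms $P_0$ and $P_q\oplus C_q$ for $q\ge1$. It maps onto $C_*$ with acyclic kernel, so it is a finite free resolution of $\Z$. Since $P_p=P_{p+1}=0$, its differential in degree $p+1$ is $\pm\partial^Z_{p+1}$.\qed

\begin{lemma}
$F_{\partial^Z_{p+1}}\simeq F_{\partial_p^K}$, where dimensions are taken over $G$ on the left and over $\Gamma$ on the right.
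\end{lemma}

\pf The space of $\ell^2$ $q$-chains of $Z$ is the orthogonal sum, over the simplices $\sigma$ with $q$ vertices, of
\[
H_\sigma=\ell^2(N)\otimes\bigotimes_{v\in\sigma}\C^2 .
\]
For $v\in\sigma$, define $d_v:H_\sigma\to H_{\sigma\setminus v}$ by $x\otimes e_i\mapsto x(a_{v,i}-1)$, where $e_1,e_2$ is the basis of the factor indexed by $v$. On $H_\sigma$ the boundary operator is $\sum_{v\in\sigma}\pm d_v$, with the signs of the simplicial boundary.

For distinct $v,w\in\sigma$, the operator $d_v$ commutes with $d_w$ and with $d_w^*$. Moreover $d_vd_v^*$ is right multiplication by $4-\sum_i(a_{v,i}+a_{v,i}^{-1})$. Kesten's computation for the free group \cite{Ke} gives
\begin{equation}\label{kesten}
d_vd_v^*\ge4-2\sqrt3>0 .
\end{equation}
Hence the projections $\pi_v=1-d_v^*(d_vd_v^*)^{-1}d_v$ onto $\ker d_v$, for $v\in\sigma$, commute with one another. They split $H_\sigma$ into an orthogonal sum
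\[
H_\sigma=\bigoplus_{\tau\subset\sigma}H_{\sigma,\tau},
\]
where $\pi_v$ acts on $H_{\sigma,\tau}$ as $1$ for $v\in\tau$ and as $0$ for $v\notin\tau$. If $v\in\tau$, then $d_v$ vanishes on $H_{\sigma,\tau}$. If $v\notin\tau$, it maps $H_{\sigma,\tau}$ isomorphically onto $H_{\sigma\setminus v,\tau}$, with inverse $d_v^*(d_vd_v^*)^{-1}$.

Let $U$ act on $H_{\sigma,\tau}$ as $\prod_{v\in\sigma\setminus\tau}d_v$, with values in a copy of $H_{\tau,\tau}$ labelled by $\sigma$. This map is $G$-equivariant. By (\ref{kesten}) it is a bounded isomorphism in each degree. Since the $d_v$ commute,
\[
U\,\partial^Z_{p+1}\,U^{-1}=\bigoplus_\tau\ 1_{H_{\tau,\tau}}\otimes\partial^\tau .
\]
Here $\partial^\tau$ is the submatrix of $\partial^K_p$ whose rows and columns are indexed by simplices containing $\tau$.

For $\tau\ne\emptyset$ the matrices $\partial^\tau$ have bounded size and entries $0,\pm1$. Their nonzero singular values are thus bounded away from zero, and the sum of these terms contributes nothing to the spectral density near $0$.

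The term $\tau=\emptyset$ is $1_{\ell^2(N)}\otimes\partial_p^K$. The $G$-trace of one of its spectral projections is the sum of the diagonal entries at the vectors $\delta_1\otimes\sigma$, with $\sigma$ running over representatives of the $\Gamma$-orbits of $p$-simplices. This is the $\Gamma$-trace of the corresponding projection for $\partial_p^K$. Lemma 1.1 finishes the proof.\qed

\noindent{\bf Proof of Theorem 5.1}. Combine Lemmas 5.2 and 5.3 with (\ref{KT}).\qed

\begin{corollary}
For every $q\ge4$ there is a finite aspherical complex $X$ of dimension $q$ with
\[
F_q(X;\lambda)\ge c\,|\log\lambda|^{-2}
\]
for some $c>0$ and all small $\lambda$. In particular $\alpha_q(X)=0$.
\end{corollary}

\pf The presentation complex of $\Gamma=\langle z,t\mid tzt^{-1}=z^2\rangle$ is aspherical. Apply Theorem 5.1 with $n=2$ and $p=q-1$ to the operator of Proposition 6.1.\qed

A regular neighbourhood in Euclidean space of a finite simplicial model for $X$ is a compact aspherical manifold with boundary which has $\alpha_q=0$.

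\section{Appendix}

We prove the estimate used in Corollary 5.4. The mechanism is Dyson's singularity for disordered chains \cite{Dy}, which Kotowski and Vir\'ag \cite{KV} brought into group rings. We include a short argument for the lower bound over $\Gamma=\langle z,t\mid tzt^{-1}=z^2\rangle=\Z[\frac12]\rtimes\Z$.

\begin{proposition}
Let $T$ be right multiplication on $\ell^2(\Gamma)$ by
\[
t^{-1}(3-z-z^{-1})-(3+z+z^{-1}).
\]
Then $F_T(\lambda)\ge c\,|\log\lambda|^{-2}$ for some $c>0$ and all small $\lambda$.
\end{proposition}

\pf Write group elements as $yt^n$ with $y\in\Z[\frac12]$, and take the Fourier transform in $y$. Then $T$ becomes a direct integral, over the characters of $\Z[\frac12]$ with Haar probability measure, of the operators
\[
(Tf)_n=(3-2\cos2\pi\xi_n)f_{n+1}-(3+2\cos2\pi\xi_n)f_n
\]
on $\ell^2(\Z)$. Here $e^{2\pi i\xi_n}$ is the value of the character on $t^nzt^{-n}$. So each $\xi_n$ is uniformly distributed on $\R/\Z$, and $\xi_{n+1}=2\xi_n$.

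Each fibre has kernel of dimension at most one. The expected $n$-th diagonal entry of the projection onto this kernel is $\dim_\Gamma\ker T$ for every $n\in\Z$. Summing over $n$ shows that $\ker T=0$.

Put
\[
\phi(\xi)=\log\frac{3+2\cos2\pi\xi}{3-2\cos2\pi\xi},\qquad \Sigma_n(\xi)=\sum_{j=0}^{n-1}\phi(2^j\xi).
\]
The function $\phi$ is smooth and satisfies $\phi(\xi+\frac12)=-\phi(\xi)$. Hence the summands have mean zero and are orthogonal. By Kac's central limit theorem \cite{Ka}, $\Sigma_n/\sqrt n$ converges in law to a centred Gaussian of variance $\int\phi^2>0$.

Let $E_m$ be the event that
\[
\Sigma_m(\xi_0)\ge\sqrt m\qquad\mbox{and}\qquad\Sigma_m(\xi_m)\le-\sqrt m .
\]
Truncating $\xi_0$ after $m$ binary digits changes $\Sigma_m(\xi_0)$ by an amount bounded independently of $m$. These digits are independent of $\xi_m$. Therefore $\mathbb P(E_m)\ge c>0$ for all large $m$.

On $E_m$, set $f_n=\exp\Sigma_n(\xi_0)$ for $0\le n\le2m$, and $f_n=0$ otherwise. Then $Tf$ is supported in $\{-1,2m\}$, and both $f_0$ and $f_{2m}$ are at most $e^{-\sqrt m}f_m$. Hence
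\[
\|Tf\|\le8e^{-\sqrt m}\|f\|
\]
in each fibre over $E_m$.

Let $V$ be the closed span of the translates of $1_{E_m}f/\|f\|$ under the subgroup $\Gamma'=\Z[\frac12]\rtimes(2m+2)\Z$. Translates by different powers of $t^{2m+2}$ have disjoint supports in $\Z$, and so do their images under $T$. Thus the same inequality holds on all of $V$, and $\dim_{\Gamma'}V=\mathbb P(E_m)$. Apply (\ref{var}) to $\Gamma'$, which has index $2m+2$ in $\Gamma$. We obtain
\[
F_T\big(8e^{-\sqrt m}\big)\ge\frac{c}{2m+2}.
\]
Since $F_T$ is nondecreasing, the proposition follows.\qed

\end{document}
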